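\documentclass[a4paper,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\paragrafik}[1]{\vspace{0.1cm} \noindent {\bf #1.}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\G}{\Gamma}
\newcommand{\rr}{\varrho}
\newcommand{\oo}{\omega}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\VCSP}{VCSP}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Cost}{Cost}
\DeclareMathOperator{\LB}{LB}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\wRelClo}{wRelClo}
\DeclareMathOperator{\Feas}{Feas}
\DeclareMathOperator{\slack}{sl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\set}{set}

\begin{document}

\title{The Power of Virtual Arc Consistency for Valued Constraint Satisfaction Problems}
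\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We characterize the valued constraint languages solved by virtual arc consistency (VAC), the condition at which max-sum diffusion and related message passing algorithms stop improving their bound. The corresponding question was answered for classical arc consistency by Feder and Vardi and by Dalmau and Pearson, and for the basic linear programming relaxation by Kolmogorov, Thapper and \v Zivn\'y.

We introduce priced set functions and show that VAC solves a finite language if and only if the language admits one. This condition is decidable. For weighted relational clones we obtain a characterization in terms of weighted polymorphisms.

As applications we classify the weighted relational clones generated by two-element cores, classify finite conservative languages, and extend the exactness of VAC from chains to languages with a submodular representation over a tree. We also prove that VAC fails for submodular functions on every finite lattice other than a chain, for $k$-submodular functions with $k\geq 2$, and for skew bisubmodular functions, although linear programming solves all of these.
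\end{abstract}

\section{Introduction}

In the Constraint Satisfaction Problem (CSP) one looks for values of variables which meet a list of local requirements. The most widely used way to simplify an instance is \emph{arc consistency}: a value is discarded whenever some constraint has no remaining tuple containing it. For some constraint languages this procedure alone decides satisfiability. By the results of Feder and Vardi~\cite{FV} and of Dalmau and Pearson~\cite{DP}, these are the languages preserved by a \emph{set function}.

In the Valued Constraint Satisfaction Problem (VCSP) the requirements are replaced by cost functions, whose sum is to be minimized. Costs can be shifted between constraints which share a variable without changing the sum. After any such shift the minima of the individual constraints add up to a lower bound on the optimum. The best bound of this kind is the value of the basic linear programming relaxation (BLP). Kolmogorov, Thapper and \v Zivn\'y~\cite{KTZ} characterized the languages for which BLP is exact. They include every finite-valued language that is not NP-hard~\cite{TZ}.

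On large instances the bound is usually improved by local steps instead. This is the approach of max-sum diffusion~\cite{W07,W10}, of sequential tree-reweighted message passing~\cite{K06}, and of the algorithm of Cooper et al.~\cite{CGS}. These methods stop making progress when the tuples of minimal cost survive arc consistency, a condition called \emph{virtual arc consistency} (VAC) in~\cite{CGS}. Vor\'a\v cek and Werner~\cite{VW} proved that diffusion converges to a fixed point. The bound at such a point can, however, be smaller than the value of BLP. This leads to the question we study: for which languages does VAC guarantee that the bound equals the optimum?

Several sufficient conditions are known. VAC is exact for functions which are submodular with respect to a total order~\cite{SF,W07,W10,CGS}. For Boolean instances with binary constraints it attains the value of BLP~\cite{KW}. Dlask and Werner found further linear programs on which coordinate ascent is optimal~\cite{DW22}, and related its optimality in general to the completeness of a propagation rule~\cite{DW23}. To the best of our knowledge no characterization of languages, comparable to those for arc consistency and BLP, has been given.

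One difficulty is that shifting costs leads out of the language: adding a unary function to a submodular function on a lattice can destroy submodularity. Another is that, as we show, exactness of VAC is preserved neither by expressibility nor by taking powers of the domain. We handle the shifts by assigning prices to them. A set function may produce a non-optimal tuple in a constraint, provided that the loss is covered by the price of the costs shifted out of this constraint. Over the whole instance the prices cancel.

The paper is organized as follows. Section~2 fixes the definitions. In Section~3 we prove that priced set functions characterize the finite languages solved by VAC, and that their existence is decidable. Section~4 treats languages closed under expressibility, where the criterion becomes a condition on weighted polymorphisms. In Section~5 we apply both results to two-element domains, to conservative languages, and to the main classes of tractable finite-valued languages.

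\section{Preliminaries}

\subsection{The Valued Constraint Satisfaction Problem}

We fix a finite domain $D$ with at least two elements. An $r$-ary \emph{cost function} is a map $\rr\colon D^r\to\Q\cup\{\infty\}$, and $\Feas(\rr)$ is the set of tuples on which it is finite. We disregard functions which are identically $\infty$. By convention $0\cdot\infty=\infty$, so $0\cdot\rr$ is the hard constraint $\Feas(\rr)$. A \emph{language} is a set of cost functions. It is \emph{finite-valued} if none of them takes the value $\infty$.

\begin{definition}
An \emph{instance} $\I$ of $\VCSP(\G)$ consists of a finite set $V$ of variables and a finite multi-set $\C$ of constraints. A constraint $C$ has a cost function $\rr_C$, which is a non-negative rational multiple of a member of $\G$, and a scope $\sigma_C$, which is a tuple of variables of the matching length. For $s\colon V\to D$ we put $\Cost(s)=\sum_{C}\rr_C(s(\sigma_C))$. The least cost is denoted by $\Opt(\I)$.
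\end{definition}

We write $\pr_i R$ for the projection of a relation $R$ to its $i$-th coordinate and $\set(\ba)$ for the set of entries of a tuple $\ba$. The truth value of a statement $P$ is $[P]\in\{0,1\}$. Functions $D\to\Q$ are treated as vectors, with the scalar product $\langle\cdot,\cdot\rangle$ and the standard basis $(e_a)_{a\in D}$.

\paragrafik{Weighted polymorphisms}
An operation $f\colon D^m\to D$ is a \emph{polymorphism} of $\G$ if, applied coordinate-wise, it preserves $\Feas(\rr)$ for each $\rr\in\G$. The $m$-ary polymorphisms form the set $\Pol_m(\G)$. Following~\cite{CCCJZ}, an $m$-ary \emph{weighted polymorphism} of $\G$ is a map $\oo\colon\Pol_m(\G)\to\Q$ whose values sum to $0$, which is negative only on projections, and which satisfies
\[
\sum_f \oo(f)\,\rr(f(\bx_1,\dots,\bx_m))\leq 0
\]
for all $\rr\in\G$ and $\bx_1,\dots,\bx_m\in\Feas(\rr)$. Its \emph{support} consists of the operations of positive weight.

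The \emph{weighted relational clone} $\wRelClo(\G)$ is the closure of $\G$ under non-negative scaling, addition of constants and expressibility, that is, forming sums and minimizing over some of the variables. Every weighted polymorphism of $\G$ is one of $\wRelClo(\G)$~\cite{CCCJZ}.

The projections, together with the supports of all weighted polymorphisms, form the \emph{positive clone} $\Pol^+(\G)$. Kozik and Ochremiak~\cite{KO} showed that it is closed under composition. The language $\G$ is a \emph{core} if all unary operations in $\Pol^+(\G)$ are bijections.

An operation $t$ is \emph{totally symmetric} if $t(\ba)$ depends only on $\set(\ba)$. Such an operation of arity at least two is never a projection.

\subsection{Virtual arc consistency}

Let $\rr$ be an $r$-ary cost function and let $h=(h_1,\dots,h_r)$ be a tuple of functions $D\to\Q$, called \emph{messages}. We put $h(\bx)=\sum_i h_i(x_i)$ and define the \emph{slack} of $\bx$ by
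\[
\slack_{\rr,h}(\bx)=\rr(\bx)-h(\bx)-\min(\rr-h).
\]
A \emph{message vector} for an instance $\I$ assigns such a tuple $h_C$ to every constraint, so that
\begin{equation}\label{eq:zero}
\sum_{(C,i)\,:\,\sigma_C(i)=v}h_{C,i}=0\qquad\text{for every variable }v.
\end{equation}
We abbreviate $\slack_{\rr_C,h_C}$ to $\slack_C$ and put $\LB(h)=\sum_C\min(\rr_C-h_C)$. By~\eqref{eq:zero}, every assignment $s$ satisfies
\begin{equation}\label{eq:cost}
\Cost(s)=\LB(h)+\sum_C\slack_C(s(\sigma_C)).
\end{equation}
In particular $\LB(h)\leq\Opt(\I)$.

\begin{definition}\label{def:vac}
A family $(B_v)_{v\in V}$ of non-empty subsets of $D$ is \emph{$\varepsilon$-consistent} for $h$ if every constraint $C$ has a set $R_C$ of tuples of slack at most $\varepsilon$ with $\pr_iR_C=B_{\sigma_C(i)}$ for all $i$. The vector $h$ is \emph{virtually arc consistent} if it has a $0$-consistent family. We say that \emph{VAC solves} $\G$ if $\LB(h)=\Opt(\I)$ for every instance $\I$ of $\VCSP(\G)$ and every virtually arc consistent $h$.
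\end{definition}

The definition concerns all virtually arc consistent vectors. It does not refer to a starting point or to an order of updates.

In~\cite{W07,CGS} the sum in~\eqref{eq:zero} may be an arbitrary function $u_v$. Its minimum is added to the bound, and $B_v$ has to consist of its minimizers. This gives the same notion, since subtracting $u_v$ from one of the messages at $v$ preserves both the bound and the $0$-consistent family.

Repeated variables in scopes, which are convenient in the proofs, make no difference either.

\begin{lemma}\label{lem:rep}
If VAC does not solve $\G$, then it fails on an instance in which no scope contains a variable twice.
\end{lemma}

\begin{proof}
Let $h$ be virtually arc consistent for $\I$, with $\LB(h)<\Opt(\I)$. Let $r$ be the largest arity in $\I$, and make $N=r|D|$ copies of each variable. For a constraint $C$ consider all ways of replacing the entries of $\sigma_C$ by pairwise distinct copies, and let $n_C$ be their number. On each of these scopes put the function $\rr_C/n_C$ with the messages $h_C/n_C$.

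By symmetry, the messages at a copy of $v$ add up to $1/N$ of the sum in~\eqref{eq:zero}. We obtain a virtually arc consistent vector for the new instance. Suppose that some assignment has slack $0$ in all the new constraints. Give each $v$ a value taken by at least $r$ of its copies. This assignment has slack $0$ in all constraints of $\I$, contrary to~\eqref{eq:cost}.
\qed\end{proof}

We need two facts about linear programs. The first is well known~\cite{W07,CGS}.

\begin{lemma}\label{lem:exists}
Every instance with a finite optimum has a virtually arc consistent message vector.
\end{lemma}

\begin{proof}
Maximize $\sum_C c_C$ subject to~\eqref{eq:zero} and to $c_C+h_C(\bx)\leq\rr_C(\bx)$ for $\bx\in\Feas(\rr_C)$. This program is feasible and bounded. An optimal dual solution consists of probability distributions on the sets $\Feas(\rr_C)$ whose marginals agree at every variable. By complementary slackness their supports can serve as the sets $R_C$.
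\qed\end{proof}

The second is a form of Farkas' Lemma.

\begin{lemma}[Motzkin, see~\cite{Sch}]\label{lem:motzkin}
Consider a finite system of conditions $\ell=0$, $\ell\geq0$ and $\ell>0$ on rational linear forms, containing at least one strict inequality. If it has no rational solution, then some rational combination of the forms vanishes identically, with non-negative coefficients at all the inequalities and a positive coefficient at some strict one.
\end{lemma}

\section{Priced Set Functions}

A \emph{set function} is a map $\varphi$ from the non-empty subsets of $D$ to $D$. For a non-empty $r$-ary relation $R$ we write $\varphi(R)=(\varphi(\pr_1R),\dots,\varphi(\pr_rR))$.

\begin{definition}\label{def:priced}
A \emph{priced set function} consists of a set function $\varphi$ and a vector $p_B\in\Q^D$ for every non-empty $B\subseteq D$. A language $\G$ \emph{admits} it if
\begin{equation}\label{eq:price}
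\slack_{\rr,h}(\varphi(R))\leq\sum_i\langle p_{\pr_iR},h_i\rangle
\end{equation}
for every non-negative multiple $\rr$ of a member of $\G$, every tuple of messages $h$, and every non-empty set $R$ of minimizers of $\rr-h$.
\end{definition}

For hard constraints and $h=0$, inequality~\eqref{eq:price} is the condition of~\cite{FV,DP}. In this section we prove the following theorem.

\begin{theorem}\label{thm:main}
For a finite language $\G$ the following are equivalent:
\begin{enumerate}
\item VAC solves $\G$;
\item $\G$ admits a priced set function;
\item there are a set function $\varphi$ and a constant $K$ such that, for every instance of $\VCSP(\G)$, every message vector $h$, every $\varepsilon\geq0$ and every $\varepsilon$-consistent family $(B_v)$, the assignment $v\mapsto\varphi(B_v)$ has cost at most $\LB(h)+K\varepsilon|\C|$.
\end{enumerate}
Moreover, it is decidable whether a given finite language satisfies these conditions.
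\end{theorem}

The third condition is relevant for algorithms which reach virtual arc consistency only in the limit. For instance, if the finite costs are integers, the assignment is optimal as soon as $K\varepsilon|\C|<1$.

For the proof we describe a system of linear inequalities whose solutions are counterexamples. A \emph{type} is a pair $\tau=(\rr,R)$ with $\rr\in\G$ and $\emptyset\neq R\subseteq\Feas(\rr)$. We write $R_\tau$ for its second component. For each type we introduce unknowns $w_\tau$, $c_\tau$ and $h_{\tau,i}(a)$, and the linear forms
\[
\ell_\tau(\bx)=w_\tau\rr(\bx)-h_\tau(\bx)-c_\tau,\qquad\bx\in\Feas(\rr).
\]
Let $\Phi$ consist of the set functions $\psi$ with $\psi(R)\in\Feas(\rr)$ for all types $(\rr,R)$. The system $\Sigma(\G)$ has three groups of conditions:
\begin{itemize}
\item for each type $\tau=(\rr,R)$: $w_\tau\geq0$, $\ell_\tau(\bx)=0$ for $\bx\in R$, and $\ell_\tau(\bx)\geq0$ for $\bx\in\Feas(\rr)\setminus R$;
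\item for each non-empty $B\subseteq D$: $\sum_{(\tau,i)\,:\,\pr_iR_\tau=B}h_{\tau,i}=0$;
\item for each $\psi\in\Phi$: $\sum_\tau\ell_\tau(\psi(R_\tau))>0$.
\end{itemize}

\begin{lemma}\label{lem:sol}
If $\Sigma(\G)$ has a rational solution, then VAC does not solve $\G$.
\end{lemma}

\begin{proof}
Take the non-empty subsets of $D$ as variables. For each type $\tau=(\rr,R)$ put the cost function $w_\tau\rr$ on the scope $(\pr_1R,\dots,\pr_rR)$, with the messages $h_\tau$. The second group of conditions is~\eqref{eq:zero}. The first says that $\ell_\tau$ is the slack of this constraint and that it vanishes on $R$. Hence assigning the set $B$ to the variable $B$ gives a $0$-consistent family.

The assignments of this instance are the set functions. Those outside $\Phi$ have infinite cost, and those in $\Phi$ have positive total slack by the third group. By~\eqref{eq:cost} none of them attains $\LB(h)$.
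\qed\end{proof}

\begin{lemma}\label{lem:nosol}
If $\Sigma(\G)$ has no rational solution, then there are a priced set function $(\varphi,p)$ and a constant $K$ such that
\begin{equation}\label{eq:robust}
\slack_{w\rr,h}(\varphi(R))\leq\sum_i\langle p_{\pr_iR},h_i\rangle+K\max_{\bx\in R}\slack_{w\rr,h}(\bx)
\end{equation}
for all types $(\rr,R)$, all $w\geq0$ and all tuples of messages $h$.
\end{lemma}

\begin{proof}
The set $\Phi$ is non-empty, as otherwise the zero vector would be a solution. Apply Lemma~\ref{lem:motzkin}. Denote the coefficient at $w_\tau\geq0$ by $\mu_\tau$, the one at $\ell_\tau(\bx)$ by $y_{\tau,\bx}$, the vector of coefficients at the equations for $B$ by $-p_B$, and the coefficient at the inequality for $\psi$ by $t_\psi$. After scaling we have $t_\varphi=1$ for some $\varphi\in\Phi$.

Different types have disjoint sets of unknowns. The vanishing combination therefore splits into one identity for each $\tau=(\rr,R)$:
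\[
\sum_{\psi\in\Phi}t_\psi\,\ell_\tau(\psi(R))+\sum_{\bx\in\Feas(\rr)}y_{\tau,\bx}\,\ell_\tau(\bx)+\mu_\tau w_\tau=\sum_i\langle p_{\pr_iR},h_{\tau,i}\rangle .
\]
Substitute $w_\tau=w$, $h_\tau=h$ and $c_\tau=\min(w\rr-h)$. Then $\ell_\tau$ becomes the slack, which is non-negative. The only coefficients on the left that can be negative are the $y_{\tau,\bx}$ with $\bx\in R$. This gives~\eqref{eq:robust} with $K=\max_\tau\sum_{\bx\in R_\tau}|y_{\tau,\bx}|$.
\qed\end{proof}

\begin{proof}
(of Theorem~\ref{thm:main})
For any prices, any family $(B_v)$ and any message vector, equation~\eqref{eq:zero} implies
\begin{equation}\label{eq:cancel}
\sum_C\sum_i\langle p_{B_{\sigma_C(i)}},h_{C,i}\rangle=0.
\end{equation}

Assume the first condition. By Lemma~\ref{lem:sol} the system $\Sigma(\G)$ has no solution, so Lemma~\ref{lem:nosol} applies. Inequality~\eqref{eq:price} is a special case of~\eqref{eq:robust}, which proves the second condition. For the third, let $s(v)=\varphi(B_v)$, so that $s(\sigma_C)=\varphi(R_C)$. Sum~\eqref{eq:robust} over the constraints and use~\eqref{eq:cancel}. The total slack of $s$ is at most $K\varepsilon|\C|$, and~\eqref{eq:cost} gives the claim.

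The third condition with $\varepsilon=0$ implies the first. So does the second: for a $0$-consistent family, summing~\eqref{eq:price} in the same way shows that $s$ has total slack $0$.

We have also shown that VAC solves $\G$ exactly when $\Sigma(\G)$ has no solution. This is a finite linear system computable from $\G$, so the property is decidable.
\qed\end{proof}

\begin{example}\label{ex:horn}
Let $\G$ be \textsc{Horn 3-Sat}, given by the hard constraints $\{0\}$, $\{1\}$ and $H=\{0,1\}^3\setminus\{110\}$. Take $\varphi=\min$, $p_{\{0,1\}}=e_1-e_0$ and $p_{\{0\}}=p_{\{1\}}=0$. Inequality~\eqref{eq:price} is trivial for the unary constraints.

For $H$, the set $R$ consists of tuples at which $h$ attains its maximum $M$ on $H$. The left side of~\eqref{eq:price} is $M-h(\bigwedge R)$ and the right side is $h(\bigvee R)-h(\bigwedge R)$. So we need $h(\bigvee R)\geq M$. Any two maximizers satisfy
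\[
h(\bx\vee\by)=2M-h(\bx\wedge\by)\geq M,
\]
and hence their join is a maximizer whenever it lies in $H$. If some tuple of $R$ ends with $1$, we form $\bigvee R$ starting from this tuple and never leave $H$. Otherwise $R\subseteq\{000,100,010\}$, and $\bigvee R$ is a join of two tuples of $R$. Thus VAC solves~$\G$.
\end{example}

\section{Weighted relational clones}

The criterion of Section~3 depends on how the costs are grouped into constraints. We now ask when VAC is exact for everything that $\G$ expresses. In this case the prices can be read off a weighted polymorphism.

\begin{definition}
The \emph{drift} of an $m$-ary weighted polymorphism $\oo$ at $\ba\in D^m$ is the vector
\[
d_\oo(\ba)=\sum_f\oo(f)\,e_{f(\ba)}\in\Q^D.
\]
We call $\oo$ \emph{balanced} if $d_\oo(\ba)$ depends only on $\set(\ba)$.
\end{definition}

\begin{theorem}\label{thm:clone}
Let $\G$ be a finite language. Then VAC solves $\wRelClo(\G)$ if and only if, for every $m\geq2$, the language $\G$ has a balanced $m$-ary weighted polymorphism with a totally symmetric operation in its support. This condition is sufficient for infinite languages as well.
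\end{theorem}

We use the weighted indicator instance and linear programming duality, as in the Galois connection of Cohen et al.~\cite{CCCJZ} and in the description of the positive clone by Kozik and Ochremiak~\cite{KO}. The new ingredient is that messages are added to the unknowns.

Fix $m\geq2$ and regard an operation $f\colon D^m\to D$ as an assignment to the set of variables $D^m$. For non-negative weights $w$ let
\[
\rr_w(f)=\sum_{\rr\in\G}\ \sum_{\bx_1,\dots,\bx_m\in\Feas(\rr)}w_{\rr,\bx_1,\dots,\bx_m}\,\rr(f(\bx_1,\dots,\bx_m)).
\]
This is the cost of $f$ in an instance $\I_w$ of $\VCSP(\G)$. It is also a single cost function in $\wRelClo(\G)$, with $\Feas(\rr_w)=\Pol_m(\G)$.

\begin{lemma}\label{lem:indicator}
Let $\G$ be finite, let $m\geq2$, and let $\sim$ be an equivalence relation on $D^m$. At least one of the following holds.
\begin{enumerate}
\item There are weights $w$ and messages $(h_\ba)_{\ba\in D^m}$ summing to zero on each class of $\sim$, such that $\rr_w-h$ is minimized by all projections and by no totally symmetric operation.
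\item $\G$ has an $m$-ary weighted polymorphism whose drift is constant on each class of $\sim$ and whose support contains a totally symmetric operation.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in\Pol_m(\G)$ consider the linear form $\ell(f)=\rr_w(f)-h(f)-c$ in the unknowns $w$, $h$ and $c$. Require that $w\geq0$, that $\sum_{\ba\in E}h_\ba=0$ for each class $E$, and that $\ell(f)$ is zero for projections, positive for totally symmetric polymorphisms, and non-negative for the other polymorphisms. A solution of this system gives the first alternative.

Suppose that there is none. Since the zero vector is not a solution, the system contains a strict inequality. Lemma~\ref{lem:motzkin} yields an identity
\[
\sum_f\oo(f)\,\ell(f)+\sum_j\mu_jw_j+\sum_E\Big\langle d_E,\sum_{\ba\in E}h_\ba\Big\rangle=0,
\]
where $j$ ranges over the indices of the weights and $\mu_j\geq0$. The map $\oo$ is negative only on projections, and it is positive on some totally symmetric operation.

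The coefficient of $c$ shows that the values of $\oo$ sum to $0$. The coefficients of the $w_j$ give the inequalities defining a weighted polymorphism. The coefficients of $h_\ba$ give $d_\oo(\ba)=d_E$ for $\ba\in E$.
\qed\end{proof}

\begin{proof}
(of Theorem~\ref{thm:clone})
Assume that VAC solves $\wRelClo(\G)$, and let $\ba\sim\ba'$ mean $\set(\ba)=\set(\ba')$. It suffices to exclude the first alternative of Lemma~\ref{lem:indicator}.

Suppose that it holds. Take as variables the sets $\set(\ba)$ for $\ba\in D^m$, and impose the single constraint $\rr_w$ with the variable $\set(\ba)$ at the coordinate $\ba$. Then $h$ is a message vector. The set $R$ of the $m$ projections consists of tuples of slack $0$ and satisfies $\pr_\ba R=\set(\ba)$, so $h$ is virtually arc consistent. Every assignment places a totally symmetric operation on the scope, and therefore has positive slack. Hence the optimum exceeds $\LB(h)$, a contradiction.

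For the other direction take an instance over $\wRelClo(\G)$, a message vector $h$, and a $0$-consistent family $(B_v)$ with relations $R_C$. Choose $m$ at least as large as $|D|$ and all the $|R_C|$. Let $\oo$ be a balanced $m$-ary weighted polymorphism with a totally symmetric $t$ in its support. Write $d_B$ for the drift at tuples with the set of entries $B$. Define $s(v)=t(\ba)$, where $\set(\ba)=B_v$.

List $R_C$, with repetitions, as $\bx_1,\dots,\bx_m$. Then $t(\bx_1,\dots,\bx_m)=s(\sigma_C)$. The projections return tuples of slack $0$, and the other operations have non-negative weights. Hence
\begin{align*}
\oo(t)\slack_C(s(\sigma_C))&\leq\sum_f\oo(f)\slack_C(f(\bx_1,\dots,\bx_m))\\
&=\sum_f\oo(f)\,\rr_C(f(\bx_1,\dots,\bx_m))-\sum_i\langle d_{B_{\sigma_C(i)}},h_{C,i}\rangle\\
&\leq-\sum_i\langle d_{B_{\sigma_C(i)}},h_{C,i}\rangle .
\end{align*}
By~\eqref{eq:zero} the last expressions sum to $0$ over all constraints. So $s$ has total slack $0$ and $\Cost(s)=\LB(h)$. This direction did not use the finiteness of $\G$.
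\qed\end{proof}

One part of the condition is necessary even if VAC is only assumed to solve $\G$ itself.

\begin{proposition}\label{prop:positive}
If VAC solves a finite language $\G$, then $\Pol^+(\G)$ contains totally symmetric operations of all arities.
\end{proposition}

\begin{proof}
For arity one take the identity. For $m\geq2$ apply Lemma~\ref{lem:indicator} to the equality relation. In the first alternative all messages are zero. It then says that the projections are optimal assignments of $\I_w$ and no totally symmetric operation is. Suppose that this is the case.

By Lemma~\ref{lem:exists} the instance $\I_w$ has a virtually arc consistent vector $h'$, and by assumption $\LB(h')=\Opt(\I_w)$. By~\eqref{eq:cost} each projection has slack $0$ in every constraint. Hence the sets $B_\ba=\set(\ba)$ form a $0$-consistent family for $h'$. By Theorem~\ref{thm:main} the totally symmetric operation $\ba\mapsto\varphi(\set(\ba))$ is optimal, a contradiction. So the second alternative holds.
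\qed\end{proof}

\section{Languages solved by virtual arc consistency}

We begin with a sufficient condition. A cost function on a lattice is \emph{submodular} if $\rr(\bx\wedge\by)+\rr(\bx\vee\by)\leq\rr(\bx)+\rr(\by)$ for all $\bx$ and $\by$.

Let $D$ be the vertex set of a rooted tree, and let ${\downarrow}a$ be the set of vertices on the path from the root to $a$. The vertex sets of the subtrees containing the root form a lattice $\Ll$ under intersection and union.

\begin{definition}
A language $\G$ is \emph{tree-representable} if there are a rooted tree on $D$ and a random map $\pi\colon\Ll\to D$ with the following property. For every $r$-ary $\rr\in\G$ there is a submodular cost function $\tilde\rr$ on $\Ll^r$ such that
\[
\tilde\rr({\downarrow}\bx)=\rr(\bx)\qquad\text{and}\qquad\mathbb{E}\,\rr(\pi(\mathbf X))\leq\tilde\rr(\mathbf X)
\]
for all $\bx\in D^r$ and $\mathbf X\in\Ll^r$. Both maps act coordinate-wise, and the expectation is a sum over the maps of positive probability.
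\end{definition}

This notion is modelled on the network representations of Iwata, Wahlstr\"om and Yoshida~\cite{IWY} and of Iwamasa~\cite{Iwa}.

\begin{proposition}\label{prop:tree}
If $\G$ is tree-representable, then VAC solves $\wRelClo(\G)$.
\end{proposition}

\begin{proof}
Let $m\geq2$. For $\ba\in D^m$ put $S_j={\downarrow}a_1\cup\dots\cup{\downarrow}a_j$. For $j\geq2$ the set $S_{j-1}\cap{\downarrow}a_j$ is a path starting at the root, so it equals ${\downarrow}f_j(\ba)$ for a unique vertex $f_j(\ba)$. For each $\pi$ the operation $t_\pi(\ba)=\pi(S_m)$ is totally symmetric.

Define $\oo$ by giving weight $-1$ to each projection, weight $1$ to each of $f_2,\dots,f_m$, and the probability of $\pi$ to $t_\pi$. Weights of equal operations are added. For $\bx_1,\dots,\bx_m\in\Feas(\rr)$, applying submodularity $m-1$ times gives
\[
\sum_{j=1}^m\rr(\bx_j)\geq\tilde\rr({\downarrow}\bx_1\cup\dots\cup{\downarrow}\bx_m)+\sum_{j=2}^m\rr(f_j(\bx_1,\dots,\bx_m)).
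\]
The first term on the right is at least $\mathbb{E}\,\rr(t_\pi(\bx_1,\dots,\bx_m))$. In particular all these values are finite, and $\oo$ is a weighted polymorphism.

The operations $t_\pi$ contribute to the drift a vector which depends only on $S_m$. The remaining part is $\sum_{j\geq2}e_{f_j(\ba)}-\sum_je_{a_j}$. Apply to it the injective linear map sending $e_b$ to the characteristic vector of ${\downarrow}b$. The result is minus the characteristic vector of $S_m$. So this part also depends only on $S_m$, and $\oo$ is balanced. The claim follows from Theorem~\ref{thm:clone}.
\qed\end{proof}

For a path rooted at one end we have $\Ll\cong D$, and we recover the known result on submodular functions over a total order. Now take a star rooted at its centre. Let $\pi$ send a subtree containing exactly one leaf of the star to this leaf, and every other subtree to the centre. Then the proposition covers the $k$-submodular functions represented by the networks of~\cite{IWY}, including the relaxation of \textsc{Unique Label Cover} constructed there.

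\subsection{Two-element domain}

\begin{theorem}\label{thm:boolean}
Let $\G$ be a finite core language on $\{0,1\}$. Then VAC solves $\wRelClo(\G)$ if and only if one of the following holds:
\begin{enumerate}
\item all functions in $\G$ are submodular;
\item $x\wedge(y\vee z)$ is a polymorphism, and every $\rr\in\G$ is non-decreasing on $\Feas(\rr)$;
\item $x\vee(y\wedge z)$ is a polymorphism, and every $\rr\in\G$ is non-increasing on $\Feas(\rr)$.
\end{enumerate}
\end{theorem}

An operation is \emph{idempotent} if $f(x,\dots,x)=x$. We use the following consequence of Post's classification~\cite{Post}: a clone of idempotent Boolean operations which contains $x\wedge y$ but not $x\wedge(y\vee z)$ consists of conjunctions of variables.

\begin{proof}
The first case is covered by Proposition~\ref{prop:tree}. In the second case let
\[
f_1=x_1\wedge\dots\wedge x_m,\qquad f_j=x_j\wedge(x_1\vee\dots\vee x_{j-1})\quad\text{for }2\leq j\leq m.
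\]
These operations are generated by $x\wedge(y\vee z)$, and $f_j\leq x_j$ for all $j$. Hence giving weight $1$ to each $f_j$ and weight $-1$ to each projection defines a weighted polymorphism. On a constant tuple its drift is $0$. On any other tuple the outputs contain one $1$ fewer than the inputs, so the drift is $e_0-e_1$. Since $f_1$ is totally symmetric, Theorem~\ref{thm:clone} applies. The third case is dual.

For the converse, Theorem~\ref{thm:clone} gives a binary weighted polymorphism with a symmetric operation $t$ in its support. The operation $t(x,\neg x)$ is constant. As $\G$ is a core, negation is not in $\Pol^+(\G)$. So the identity is the only unary operation in $\Pol^+(\G)$, and all members of this clone are idempotent.

The idempotent binary operations are $\wedge$, $\vee$ and the projections. Let $\alpha$ and $\beta$ be the weights of $\wedge$ and $\vee$, taken to be $0$ for an operation which is not a polymorphism. Then $\alpha+\beta>0$. Adding the inequalities for $(\bx,\by)$ and $(\by,\bx)$ gives
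\[
2\alpha\,\rr(\bx\wedge\by)+2\beta\,\rr(\bx\vee\by)\leq(\alpha+\beta)(\rr(\bx)+\rr(\by))
\]
for $\bx,\by\in\Feas(\rr)$, where a term of weight $0$ is omitted. If $\alpha=\beta$ we are in the first case. By duality we may now assume $\alpha>\beta$. Then $\wedge$ is a polymorphism, and taking $\bx\leq\by$ shows that $\rr$ is non-decreasing on $\Feas(\rr)$.

Suppose that $x\wedge(y\vee z)$ is not a polymorphism. Then $\Pol^+(\G)$ consists of conjunctions. Let $\oo$ be a balanced weighted polymorphism of arity four, and let $\oo_S$ be the weight of $\bigwedge_{i\in S}x_i$ for $\emptyset\neq S\subseteq\{1,2,3,4\}$. Since $\oo$ is balanced, there is a number $c$ with
\[
\sum_{\emptyset\neq S\subseteq A}\oo_S=c\qquad\text{whenever }1\leq|A|\leq3.
\]
Thus $\oo_S$ equals $c$, $-c$ and $c$ for $|S|=1$, $2$ and $3$, respectively. The last two values are non-negative, so $c=0$. The weights sum to zero, so the remaining one vanishes too. Hence $\oo$ has empty support, contrary to Theorem~\ref{thm:clone}.
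\qed\end{proof}

The language of Example~\ref{ex:horn} is a core. It satisfies none of the three conditions, because $100\vee010=111\wedge(100\vee010)=110$. So VAC can solve a language without solving its weighted relational clone.

\subsection{Conservative languages}

A language is \emph{conservative} if all unary functions $D\to\{0,1\}$ belong to it. The complexity of such languages was classified in~\cite{KZ}. For them the distinction we have just observed disappears, and the answer depends on the positive clone alone.

\begin{theorem}
For a finite conservative language $\G$ the following are equivalent:
\begin{enumerate}
\item VAC solves $\G$;
\item $\Pol^+(\G)$ contains totally symmetric operations of all arities;
\item VAC solves $\wRelClo(\G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The third condition implies the first, and the first implies the second by Proposition~\ref{prop:positive}. Let $\oo$ be any weighted polymorphism of $\G$. Applying it to the unary function $e_b$ shows that the coordinate $b$ of $d_\oo(\ba)$ is at most $0$. The coordinates of the drift sum to $0$, so the drift vanishes and $\oo$ is balanced. Hence the second condition implies the third by Theorem~\ref{thm:clone}.
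\qed\end{proof}

\subsection{Finite-valued languages}

BLP solves submodular functions on arbitrary finite lattices, as well as $k$-submodular and skew bisubmodular functions~\cite{KTZ,HKP}. We show that among these classes VAC solves only the submodular functions on chains.

\begin{theorem}\label{thm:lattice}
Let $L$ be a finite lattice. VAC solves the language of all finite-valued submodular functions on $L$ if and only if $L$ is a chain.
\end{theorem}

Our counterexamples have a common form.

\begin{lemma}\label{lem:obstruction}
Let $\rr$ be a cost function and let $h$ be a tuple of messages with $\sum_ih_i=0$. Suppose that some non-empty set $R$ of minimizers of $\rr-h$ has the same projection to every coordinate, and that no constant tuple minimizes $\rr-h$. Then VAC does not solve $\{\rr\}$.
\end{lemma}

\begin{proof}
For any priced set function the tuple $\varphi(R)$ is constant. So the left side of~\eqref{eq:price} is positive, while the right side is $0$.
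\qed\end{proof}

The next proof combines the generalized $2$-monotone functions of Cohen et al.~\cite{CCJK} with a cycle inequality of the cut polytope~\cite{BM}.

\begin{proof}
(of Theorem~\ref{thm:lattice})
Chains are covered by Proposition~\ref{prop:tree}. Otherwise fix incomparable $a,b\in L$. For $c\in L$ put
\[
\theta_c(x,y)=\max\{0,\,[x\not\leq c]-[y\geq c]\}.
\]
This function is submodular. Indeed, $[x\not\leq c]$ is monotone and preserves joins, and $[y\geq c]$ is monotone and preserves meets. The Boolean function $\max\{0,\xi-\eta\}$ is submodular, non-decreasing in $\xi$ and non-increasing in $\eta$. With indices taken modulo $6$, define the submodular function
\[
\rr(x_1,\dots,x_6)=\sum_{i=1}^6\big(\theta_a(x_i,x_{i+1})+\theta_b(x_{i+1},x_i)\big).
\]

Let $u(x)=[x\not\leq b]$ and $v(x)=[x\not\leq a]$. The pair $(u,v)$ maps the set $S=\{a\wedge b,a,b,a\vee b\}$ bijectively onto $\{0,1\}^2$. We have $[x\geq a]\leq u(x)$ and $[x\geq b]\leq v(x)$, with equalities on $S$. Therefore
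\[
\rr(\bx)\geq\sum_{i=1}^6|v(x_i)-u(x_{i+1})|,
\]
with equality on $S^6$. Put $\delta=|u-v|$, and take $h_i=\delta$ for $i\leq3$ and $h_i=-\delta$ for $i\geq4$. Then
\[
\rr(\bx)-h(\bx)+3\geq\sum_{i\leq3}(1-\delta(x_i))+\sum_{i\geq4}\delta(x_i)+\sum_{i=1}^6|v(x_i)-u(x_{i+1})|,
\]
again with equality on $S^6$.

Consider the cyclic sequence of twelve bits $u(x_1),v(x_1),\dots,u(x_6),v(x_6)$. Compare it with the pattern which prescribes a change of value inside $x_1$, $x_2$ and $x_3$, and no change at the other nine places. The right side above counts the deviations from this pattern. A cyclic sequence has an even number of changes, so there is at least one deviation. Thus $\rr-h\geq-2$.

Conversely, for each of the twelve places there are two complementary bit sequences which deviate only there. They correspond to tuples of $S^6$ with $\rr-h=-2$. Let $R$ be the set of these tuples. By placing the deviation inside $x_i$ or elsewhere, and by complementing, we see that $\pr_iR=S$ for every $i$. On constant tuples $\rr-h=\rr\geq0$. Lemma~\ref{lem:obstruction} completes the proof.
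\qed\end{proof}

In particular VAC solves the submodular functions on $\{0,1\}$ but not those on $\{0,1\}^2$. This contrasts with tractability, which passes to finite powers~\cite{KO}.

For the remaining classes let $D=\{0,1,\dots,k\}$. An \emph{orthant} is a set of the form $\prod_i\{0,a_i\}$ with all $a_i\neq0$, ordered by $0<a_i$. For a tuple $\bx$ with $x_i=0$, let $\Delta_{i,a}\rr(\bx)$ be the change of $\rr$ when $x_i$ is set to $a$. We use the following characterizations of finite-valued functions.
\begin{itemize}
\item For $k\geq2$, a function is \emph{$k$-submodular} if and only if it is submodular in every orthant and $\Delta_{i,a}\rr+\Delta_{i,b}\rr\geq0$ for all $i$ and all distinct non-zero $a,b$ (Ward and \v Zivn\'y~\cite{WZ}).
\item For $k=2$ and $0<\alpha\leq1$, a function is \emph{$\alpha$-bisubmodular} if and only if it is submodular in every orthant and $\alpha\Delta_{i,1}\rr+\Delta_{i,2}\rr\geq0$ for all $i$ (Huber, Krokhin and Powell~\cite{HKP}, with the labels renamed).
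\end{itemize}

\begin{theorem}\label{thm:ksub}
For every $k\geq2$ there is a finite-valued $k$-submodular function $\rr$ such that VAC does not solve $\{\rr\}$. The same holds for $\alpha$-bisubmodular functions, for every $0<\alpha\leq1$.
\end{theorem}

\begin{proof}
In the $k$-submodular case put $\alpha=1$. Choose integers $n\geq2(1+\alpha)/\alpha$ and $q\geq1$ with $2^q\geq(2n+1)q$. Note that $n\geq4$. Two tuples \emph{conflict} if they have different non-zero entries at some coordinate.

We first choose $2nq$ pairwise conflicting tuples in $\{0,1,2\}^q$ such that each coordinate takes all three values. View a tuple as a face of the cube $\{1,2\}^q$, with $0$ marking the free coordinates. Two tuples conflict exactly when their faces are disjoint. Start with the two constant vertices. Then add one edge in each of the $q$ directions, keeping the faces disjoint. This is possible because each direction has $2^{q-1}>2q$ pairwise disjoint edges. Finally add unused vertices until there are $2nq$ faces. They cover $(2n+1)q\leq2^q$ vertices in total.

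There are also $2nq$ tuples in $\{0,1,2\}^{nq}$ with exactly one non-zero entry. Match them bijectively with the chosen tuples, and let $R\subseteq D^{q+nq}$ consist of the resulting concatenations. Every projection of $R$ is $\{0,1,2\}$.

Let $\chi(\bx)$ be the number of $\bz\in R$ such that $\bx$ agrees with $\bz$ on all non-zero entries of $\bz$. The first $q$ coordinates of $\bx$ leave at most one candidate for $\bz$, so $\chi$ takes values in $\{0,1\}$. Define
\[
\rr(\bx)=\sum_{i\leq q}[x_i\neq0]+\Big(1-\frac2n\Big)\sum_{i>q}[x_i\neq0]-\chi(\bx).
\]

In each orthant the two sums are modular, and $\chi$ is a sum of products of Boolean variables. So $\rr$ is submodular there. For $i\leq q$ we have $\Delta_{i,a}\rr\geq0$ for all $a\neq0$. For $i>q$ at most one value of $x_i$ increases $\chi$, because the candidate $\bz$ does not depend on $x_i$. Hence, for distinct non-zero $a$ and $b$,
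\[
\alpha\Delta_{i,a}\rr+\Delta_{i,b}\rr\geq(1+\alpha)\Big(1-\frac2n\Big)-1\geq0.
\]
Thus $\rr$ belongs to the required class.

Take $h_i(x)=[x\neq0]$ for $i\leq q$ and $h_i(x)=-[x\neq0]/n$ for $i>q$. These messages sum to zero, and
\[
\rr(\bx)-h(\bx)=\Big(1-\frac1n\Big)\sum_{i>q}[x_i\neq0]-\chi(\bx).
\]
If $\chi(\bx)=1$, then $x_i\neq0$ for some $i>q$. So the minimum of $\rr-h$ is $-1/n$, and it is attained on all of $R$. The zero tuple has value $0$, and every other constant tuple has value at least $(n-1)q-1\geq0$. Lemma~\ref{lem:obstruction} applies.
\qed\end{proof}

By Lemma~\ref{lem:rep}, the failures in Theorems~\ref{thm:lattice} and~\ref{thm:ksub} also occur on instances without repeated variables in scopes. In each of them BLP gives the exact optimum, while a virtually arc consistent message vector gives a strictly smaller bound.

\end{document}
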